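\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{W_0^{1,p}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\aO}{\ensuremath{(\mathcal O)}}
\newcommand{\aD}{\ensuremath{(\mathcal D)}}
\newcommand{\aP}{\ensuremath{(\varPhi)}}
\newcommand{\aF}{\ensuremath{(\mathcal F_{\lambda_1})}}

\title{A short proof of the antimaximum principle\\ for the $p$-Laplacian with a sublinear perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the maximum and antimaximum principles of Bobkov and Tanaka for the equation $-\Delta_p u=\lambda m|u|^{p-2}u+\eta a|u|^{q-2}u+f$ with zero Dirichlet data, where $1<q<p$ and $m,a,f\in L^\gamma(\Omega)$, $\gamma>N$, may change sign. The proof consists of one passage to the limit and one inequality between weighted means. It needs no Palais--Smale argument, Moser iteration, or Calder\'on--Zygmund estimate. We also show that in $C^{1,1}$ domains their hypothesis on the normal derivative of the first eigenfunction is always satisfied.
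\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This note concerns the sign of weak solutions $u\in\W(\Omega)$ of the problem
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{
\begin{aligned}
-\Delta_p u&=\lambda\,m(x)|u|^{p-2}u+\eta\,a(x)|u|^{q-2}u+f(x)&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
when $\lambda$ is close to the first eigenvalue and $\eta$ is small. Here $1<q<p<\infty$, and $\Omega\subset\mathbb R^N$, $N\ge1$, is a bounded domain with outer unit normal $\nu$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $r'$ for the conjugate exponent, and $w_+=\max\{w,0\}$. Two assumptions are in force throughout:
\begin{itemize}
\item[\aO] Either $N=1$, or $\partial\Omega\in C^{1,\alpha}$ for some $\alpha\in(0,1]$.
\item[\aD] $m,a,f\in L^\gamma(\Omega)$ for some $\gamma\in(N,\infty)$, and $m_+\not\equiv0$.
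\end{itemize}
As $\Omega$ is bounded, nothing is lost by using one finite exponent for the three functions. Put
\begin{equation}\label{eq:l1}
\lambda_1=\inf\left\{\intO|\nabla u|^p\,dx:\ u\in\W(\Omega),\ \intO m|u|^p\,dx=1\right\}.
\end{equation}
By \cite{Cuesta}, $\lambda_1>0$, and the solutions of $-\Delta_pu=\lambda_1m|u|^{p-2}u$ in $\W(\Omega)$ are exactly the multiples of one function $\varphi_1$, which is positive in $\Omega$. In particular, $\intO m\varphi_1^p\,dx>0$. Appendix~\ref{sec:reg} shows that $\varphi_1$ and all solutions of \eqref{P} belong to $C^1(\overline\Omega)$. We normalize $\|\varphi_1\|_\infty=1$ and take two further hypotheses from \cite{BT}:
\begin{itemize}
\item[\aP] $\partial\varphi_1/\partial\nu<0$ on $\partial\Omega$.
\item[\aF] $\intO f\varphi_1\,dx>0$, and \eqref{P} has no solution for $(\lambda,\eta)=(\lambda_1,0)$.
\end{itemize}
The notation $u\gg0$ means that $u>0$ in $\Omega$ and $\partial u/\partial\nu<0$ on $\partial\Omega$.

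\subsection{Unperturbed case \texorpdfstring{$\eta=0$}{eta=0}}

The maximum principle (MP) asserts that $u\gg0$ for $\lambda$ slightly below $\lambda_1$, and the antimaximum principle (AMP) that $-u\gg0$ for $\lambda$ slightly above $\lambda_1$. For $m=1$ and $f\ge0$, the AMP is due to \cite{CP} when $p=2$ and to \cite{FGTT} for all $p>1$. Indefinite weights were treated in \cite{AG,GGP}, and \aF{} replaces the sign condition on $f$ in \cite{AG}. These nonlinear results concern bounded data. The range $\gamma>N$ was reached by Bobkov and Tanaka \cite{BT}, and it cannot be extended to $\gamma=N$ even for $p=2$, see \cite{Sweers}. Recently, Bobkov \cite[Section~2]{B} gave another proof for $m=1$ and $f\ge0$, which also finds the blow-up rate. It relies on the estimates of \cite[Propositions~A.1 and~A.3]{BT}.

\subsection{Perturbed case}

The MP and AMP for the full problem \eqref{P} were proved in \cite{BT}. The convergence of normalized solutions to $\pm\varphi_1$ is obtained there through a chain of six lemmas, which also serve other results of that paper. Bounded and unbounded sequences are handled separately in $\W(\Omega)$ by Palais--Smale and $(S_+)$ arguments. Moser iteration shows that the limit is nonzero, and H\"older, $W^{2,\gamma}$, and $C^{1,\beta}$ estimates improve the convergence. For the AMP, the sign of the limit is then found from the Picone inequality \cite{AH} and its generalization \cite[Theorem~1.8]{BTP}.

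We keep the plan of arguing by compactness, which goes back to \cite{FGTT,AG}, and the test functions of \cite{BT}. The proof is simplified in three places.
\begin{enumerate}
\item We divide a solution by $1+\|u\|_\infty$ and pass to the limit once, in $C^1(\overline\Omega)$. This treats bounded and unbounded sequences together, and the norm of the limit is known automatically. Weak convergence and uniform $L^\infty$ estimates play no role.
\item It is then enough to know that each solution is bounded. This follows from the Sobolev inequality in $W_0^{1,1}(\Omega)$, for all $p$ and $N$ at once. H\"older's inequality for the Newtonian kernel replaces the $W^{2,\gamma}$ theory.
\item Both Picone inequalities are derived from one application of the inequality of weighted arithmetic and geometric means, in place of the convexity analysis of \cite{BTP}. Every case of the MP and AMP is then read off from the single inequality \eqref{eq:main}.
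\end{enumerate}
Beyond textbook facts, we quote only the properties of $\varphi_1$ stated above and Lieberman's boundary estimate (Theorem~\ref{thm:L}). Both are quoted in \cite{BT} as well.

\section{Main results}\label{sec:main}

\subsection{MP and AMP}

The first two statements are \cite[Theorems~2.1 and~2.2]{BT}, with the $C^{1,1}$ regularity of $\partial\Omega$ relaxed to \aO.

\begin{theorem}\label{thm:MP}
Suppose that \aO, \aD, \aP, \aF{} hold and $\intO a\varphi_1^q\,dx>0$. Then, for some $\delta>0$, all solutions of \eqref{P} with $\lambda_1-\delta<\lambda<\lambda_1$ and $-\delta<\eta\le0$ satisfy $u\gg0$.
\end{theorem}

\begin{theorem}\label{thm:AMP}
Suppose that \aO, \aD, \aP, \aF{} hold, together with one of the conditions
\begin{itemize}
\item[\rm(I)] $\intO a\varphi_1^q\,dx>0$;
\item[\rm(II)] $\intO a\varphi_1^q\,dx=0$ and
\begin{equation}\label{eq:pq}
(q-1)s^p+qs^{p-1}-(p-q)s+(q-p+1)\ge0\quad\text{for all }s\ge0.
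\end{equation}
\end{itemize}
Then, for some $\delta>0$, all solutions of \eqref{P} with $\lambda_1<\lambda<\lambda_1+\delta$ and $0\le\eta<\delta$ satisfy $-u\gg0$.
\end{theorem}

The same proof gives \cite[Theorem~2.7]{BT}, now with an explicit order for the admissible size of $\eta$. The case $\eta=0$ is \cite[Corollary~2.5]{BT}.

\begin{theorem}\label{thm:cusp}
Suppose that \aO, \aD, \aP, \aF{} hold, and put $\kappa=\frac{q-1}{p-1}$. Then, for some $\delta>0$, all solutions of \eqref{P} with $0<|\lambda-\lambda_1|<\delta$ and $|\eta|\le\delta|\lambda-\lambda_1|^\kappa$ satisfy $(\lambda_1-\lambda)u\gg0$.
\end{theorem}

\subsection{Boundary point lemma}

It is asked in \cite[Remark~2.6]{BT} whether \aP{} is automatic in $C^{1,1}$ domains. The answer is affirmative. It is not used in the proof of the theorems above.

\begin{proposition}\label{prop:Hopf}
If \aD{} holds and either $N=1$ or $\partial\Omega\in C^{1,1}$, then \aP{} holds.
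\end{proposition}

Section~\ref{sec:aux} contains the two lemmas on which the theorems rest, and Section~\ref{sec:proofs} the proofs of the results just stated. The two regularity facts that we use are proved in Appendix~\ref{sec:reg}.

\section{Two auxiliary results}\label{sec:aux}

\subsection{Convergence}

\begin{lemma}\label{lem:conv}
Suppose that \aP{} and \aF{} hold. Let $u_n$ solve \eqref{P} with parameters $(\lambda_n,\eta_n)\to(\lambda_1,0)$, and put $t_n=1+\|u_n\|_\infty$. Then there is $\sigma\in\{-1,1\}$ such that, along a subsequence, the functions $v_n=\sigma u_n/t_n$ satisfy $v_n/\varphi_1\to1$ uniformly in $\Omega$. In particular, $\sigma u_n\gg0$ for large $n$ in this subsequence.
\end{lemma}

\begin{proof}
Each $t_n$ is finite by Proposition~\ref{prop:bdd}. The functions $z_n=u_n/t_n$ satisfy $\|z_n\|_\infty=1-1/t_n$ and
\begin{equation}\label{eq:zn}
-\Delta_pz_n=\lambda_nm|z_n|^{p-2}z_n+\eta_nt_n^{q-p}a|z_n|^{q-2}z_n+t_n^{1-p}f.
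\end{equation}
Since $t_n\ge1$, the right-hand sides are bounded in $L^\gamma(\Omega)$. By Proposition~\ref{prop:comp}, along a subsequence, $z_n\to z$ in $C^1(\overline\Omega)$ and $1/t_n\to\tau\in[0,1]$. Hence
\[
-\Delta_pz=\lambda_1m|z|^{p-2}z+\tau^{p-1}f,\qquad\|z\|_\infty=1-\tau.
\]
If $\tau>0$, then $z/\tau$ is a solution excluded by \aF. So $\tau=0$ and $z=\sigma\varphi_1$ with $\sigma=\pm1$.

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Since $\varphi_1\gg0$, we have $\varphi_1\ge cd$ for some $c>0$. Since $v_n-\varphi_1$ vanishes on $\partial\Omega$, the mean value theorem gives $|v_n-\varphi_1|\le\|\nabla(v_n-\varphi_1)\|_\infty\,d$. Thus $v_n/\varphi_1\to1$ uniformly. For large $n$ we get $v_n\ge\varphi_1/2$, and therefore $v_n\gg0$.
\end{proof}

\subsection{Picone inequalities}

The cases $r=p$ and $r=q$ below are integrated forms of \cite[Theorem~1.1]{AH} and \cite[Theorem~1.8]{BTP}. The reduction to two scalar inequalities follows \cite{BTP}.

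\begin{lemma}\label{lem:J}
Let $v\in C^1(\overline\Omega)$ satisfy $\varphi_1/2\le v\le2\varphi_1$ and $-\Delta_pv=\lambda_1mv^{p-1}+h$, where $h\in L^\gamma(\Omega)$. Put
\[
J(r)=\intO h\,\varphi_1^rv^{1-r}\,dx.
\]
Then $J(0)\ge0\ge J(p)$. If \eqref{eq:pq} holds, then also $J(q)\le0$.
\end{lemma}

\begin{proof}
Testing with $v$ gives $J(0)=\intO(|\nabla v|^p-\lambda_1mv^p)\,dx\ge0$ by \eqref{eq:l1}. Now let $r=p$, or let $r=q$ and assume \eqref{eq:pq}. In both cases
\begin{equation}\label{eq:pr}
(r-1)s^p+rs^{p-1}-(p-r)s+(r-p+1)\ge0\quad\text{for all }s\ge0,
\end{equation}
because no term is negative when $r=p$. Taking $s=0$ gives $r-p+1\ge0$.

Put $\omega=\varphi_1^rv^{p-r}$, $X=\nabla v/v$, and $Y=\nabla\varphi_1/\varphi_1$. The functions $\omega/v^{p-1}$ and $\omega/\varphi_1^{p-1}$ are homogeneous of degree one in $(v,\varphi_1)$. Hence they have bounded gradients and vanish on $\partial\Omega$, so they belong to $\W(\Omega)$. Test the equation for $v$ with the first, the equation for $\varphi_1$ with the second, and subtract. The terms $\lambda_1\intO m\omega\,dx$ cancel, leaving $J(r)=-\intO\omega R\,dx$, where
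\begin{align*}
R&=|X|^{p-2}X\cdot\big((r-1)X-rY\big)+|Y|^{p-2}Y\cdot\big((p-r)X+(r-p+1)Y\big)\\
&=(r-1)|X|^p+(r-p+1)|Y|^p-\big(r|X|^{p-1}|Y|-(p-r)|X||Y|^{p-1}\big)\cos\theta
\end{align*}
and $X\cdot Y=|X||Y|\cos\theta$.

It remains to show that $R\ge0$. This is clear if $Y=0$, so by homogeneity let $|Y|=1$ and $|X|=s$. As $R$ is affine in $\cos\theta$, only the values $\cos\theta=\pm1$ need checking. For $\cos\theta=-1$ the claim is \eqref{eq:pr}. For $\cos\theta=1$ it reads
\[
\frac{r-1}{r}\,s^p+\frac{p-r}{r}\,s+\frac{r-p+1}{r}\ge s^{p-1}.
\]
This is the inequality of weighted arithmetic and geometric means for $s^p$, $s$, $1$. Indeed, the weights are nonnegative with sum $1$, and $p(r-1)+(p-r)=r(p-1)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{MP and AMP}

\begin{proof}[Proof of Theorems~\ref{thm:MP}, \ref{thm:AMP}, and~\ref{thm:cusp}]
Each theorem claims that $(\lambda_1-\lambda)u\gg0$ in a certain range of parameters. Suppose that one of them is false. Taking $\delta=1/n$, we find $(\lambda_n,\eta_n)\to(\lambda_1,0)$ in the corresponding ranges and solutions $u_n$ for which the claim fails. Pass to the subsequence of Lemma~\ref{lem:conv} and let $n$ be large. Since $\sigma u_n\gg0$, the failure means that $\sigma=\operatorname{sign}(\lambda_n-\lambda_1)$.

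By \eqref{eq:zn}, Lemma~\ref{lem:J} applies to $v_n$ with
\[
h=(\lambda_n-\lambda_1)mv_n^{p-1}+\eta_nt_n^{q-p}av_n^{q-1}+\sigma t_n^{1-p}f.
\]
Choose $r=0$ if $\sigma=-1$. If $\sigma=1$, choose $r=q$ in case (II) of Theorem~\ref{thm:AMP}, and $r=p$ otherwise. Then $\sigma J(r)\le0$. With $w_n=v_n/\varphi_1$, this says that
\begin{equation}\label{eq:main}
|\lambda_n-\lambda_1|\intO m\varphi_1^pw_n^{p-r}\,dx
+\frac{\sigma\eta_n}{t_n^{p-q}}\intO a\varphi_1^qw_n^{q-r}\,dx
+\frac1{t_n^{p-1}}\intO f\varphi_1w_n^{1-r}\,dx\le0.
\end{equation}
Recall that $w_n\to1$ uniformly, $\intO m\varphi_1^p\,dx>0$, and $\intO f\varphi_1\,dx>0$. Hence the first and third terms add up to at least $c\,(|\lambda_n-\lambda_1|+t_n^{1-p})$, with $c>0$ independent of $n$. The second term cannot compensate for them:
\begin{itemize}
\item In Theorem~\ref{thm:MP} and Theorem~\ref{thm:AMP}\,(I) it is nonnegative, because $\sigma\eta_n\ge0$ and the integral tends to $\intO a\varphi_1^q\,dx>0$.
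\item In Theorem~\ref{thm:AMP}\,(II) it is zero, because $r=q$.
\item In Theorem~\ref{thm:cusp} the integral is bounded and
\[
|\eta_n|\,t_n^{q-p}\le\tfrac1n|\lambda_n-\lambda_1|^\kappa\big(t_n^{1-p}\big)^{1-\kappa}\le\tfrac1n\big(|\lambda_n-\lambda_1|+t_n^{1-p}\big).
\]
\end{itemize}
In each case \eqref{eq:main} is violated for large $n$.
\end{proof}

\subsection{Boundary point lemma}

We rescale and perturb an explicit barrier. This method is well known for linear equations, see \cite{FG,Rosales}.

\begin{proof}[Proof of Proposition~\ref{prop:Hopf}]
Fix $x_0\in\partial\Omega$ and put $e=\nu(x_0)$. Let $B$ and $B'$ be the balls of radii $1$ and $1/2$ centered at $0$. By the interior ball condition, for small $\rho>0$ the function $\phi_\rho(x)=\varphi_1(x_0+\rho(x-e))$ is positive in $B$ and vanishes at $e$. It satisfies
\[
-\Delta_p\phi_\rho+b_\rho\phi_\rho^{p-1}\ge0\ \text{ in }B,\qquad b_\rho(x)=\lambda_1\rho^p\,|m(x_0+\rho(x-e))|,
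\]
and $\|b_\rho\|_{L^\gamma(B)}\le\lambda_1\rho^{p-N/\gamma}\|m\|_\gamma\to0$ as $\rho\to0$. Put $b_0=0$. For small $\rho\ge0$, minimization of a strictly convex energy gives the unique nonnegative solution $\psi_\rho\in\W(B)$ of
\[
-\Delta_p\psi_\rho+b_\rho\psi_\rho^{p-1}=\chi_{B'}.
\]
The function $\psi_0$ is radial, with $\psi_0'(s)=-\big(s^{1-N}\min\{s,1/2\}^N/N\big)^{1/(p-1)}$. So it is bounded and $e\cdot\nabla\psi_0(e)<0$.

Testing with $(\psi_\rho-\psi_0)_+$ gives $\psi_\rho\le\psi_0$. Hence Proposition~\ref{prop:comp} applies in $B$, and the uniqueness of $\psi_0$ yields $\psi_\rho\to\psi_0$ in $C^1(\overline B)$. Fix $\rho>0$ with $e\cdot\nabla\psi_\rho(e)<0$, and then $c>0$ such that $\psi:=c\psi_\rho\le\phi_\rho$ in $B'$. The test function $\xi=(\psi-\phi_\rho)_+\in\W(B)$ vanishes in $B'$, so
\[
\int_B\big(|\nabla\psi|^{p-2}\nabla\psi-|\nabla\phi_\rho|^{p-2}\nabla\phi_\rho\big)\cdot\nabla\xi\,dx
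\le-\int_Bb_\rho\big(\psi^{p-1}-\phi_\rho^{p-1}\big)\xi\,dx\le0.
\]
Strict monotonicity gives $\xi=0$, that is, $\psi\le\phi_\rho$ in $B$. Both functions vanish at $e$, and therefore $\rho\,\frac{\partial\varphi_1}{\partial\nu}(x_0)=e\cdot\nabla\phi_\rho(e)\le e\cdot\nabla\psi(e)<0$.
\end{proof}

\appendix
\section{Regularity}\label{sec:reg}

Only \aO{} and \aD{} are assumed here. In particular, $\eta=0$ and $f=0$ are allowed, so the results cover $\varphi_1$. The first proof is a version of the level set method of \cite[Chapter~2, Lemma~5.1]{LU}.

\begin{proposition}\label{prop:bdd}
Every solution $u$ of \eqref{P} is bounded.
\end{proposition}

\begin{proof}
Let $b=|\lambda m|+|\eta a|+|f|\in L^N(\Omega)$. For $k\ge1$, put
\[
z=(u_+^p-k)_+\in W_0^{1,1}(\Omega),\qquad E=\{z>0\},\qquad y(k)=\intO z\,dx.
\]
The function $y$ is Lipschitz, and $y'(k)=-|E|$ for a.e.\ $k$. The constants below do not depend on $k$.

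In $E$, the right-hand side of \eqref{P} is at most $bu^{p-1}$, and $u^{p-1}(u-k^{1/p})\le z$. Testing with $(u-k^{1/p})_+$ and using the Sobolev inequality $\|z\|_{N'}\le C\|\nabla z\|_1$, we get
\[
\int_E|\nabla u|^p\,dx\le\intO bz\,dx\le C\|\nabla z\|_1.
\]
On the other hand, $\|\nabla z\|_1\le p\,(\int_Eu^p\,dx)^{1/p'}(\int_E|\nabla u|^p\,dx)^{1/p}$ by H\"older's inequality. Together these give $\|\nabla z\|_1\le C\int_Eu^p\,dx=C(y+k|E|)$, and so
\[
y\le|E|^{1/N}\|z\|_{N'}\le C|E|^{1/N}(y+k|E|).
\]
Since $|E|\to0$ as $k\to\infty$, we obtain $y\le Ck(-y')^{1+1/N}$ for a.e.\ large $k$. If $y$ never vanished, this would give $\big(y^{1/(N+1)}\big)'\le-ck^{-N/(N+1)}$ with $c>0$, and integration would make $y^{1/(N+1)}$ negative. Thus $y(k)=0$ for some $k$, and $u$ is bounded above. The same argument applies to $-u$.
\end{proof}

We use the following case of \cite[Theorem~1]{Lieberman}. Its structure conditions hold for the field $|\zeta|^{p-2}\zeta+V(x)$, because $V$ is H\"older continuous and does not affect derivatives in $\zeta$.

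\begin{theorem}[Lieberman]\label{thm:L}
Let $N\ge2$, $\partial\Omega\in C^{1,\alpha}$ with $\alpha\in(0,1]$, and $M>0$. There are $\beta\in(0,1)$ and $C>0$ with the following property. If $v\in\W(\Omega)$ weakly solves $\operatorname{div}(|\nabla v|^{p-2}\nabla v+V)=0$, where $\|v\|_\infty\le M$ and $\|V\|_{C^{0,\alpha}(\overline\Omega)}\le M$, then $\|v\|_{C^{1,\beta}(\overline\Omega)}\le C$.
\end{theorem}

The idea of writing the source as a divergence is taken from \cite[Proposition~2.1]{PZ} and \cite[Proposition~A.3]{BT}.

\begin{proposition}\label{prop:comp}
For each $M>0$, the functions $v\in\W(\Omega)$ with $\|v\|_\infty\le M$ and $\|\Delta_pv\|_\gamma\le M$ form a relatively compact subset of $C^1(\overline\Omega)$.
\end{proposition}

\begin{proof}
Let $g=-\Delta_pv$, extended by zero outside $\Omega$. If $N=1$, then $|v'|^{p-2}v'$ is a primitive of $-g$ which vanishes somewhere by Rolle's theorem. These primitives are bounded in $C^{0,1-1/\gamma}(\overline\Omega)$, and the Arzel\`a--Ascoli theorem applies.

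If $N\ge2$, let $K(x)=c_Nx/|x|^N$ be the gradient of the fundamental solution of $\Delta$, and put $V=K*g$. Then $\operatorname{div}V=g$, so $\operatorname{div}(|\nabla v|^{p-2}\nabla v+V)=0$. Since $\gamma>N$, we have $K\in L^{\gamma'}_{\rm loc}(\mathbb R^N)$, and hence $|V|\le CM$ in $\Omega$. For $h\in\mathbb R^N$, the difference $K(\cdot+h)-K$ is $O(|x|^{-N})$ at infinity, so it belongs to $L^{\gamma'}(\mathbb R^N)$. H\"older's inequality and scaling give
\[
|V(x+h)-V(x)|\le M\,\|K(\cdot+h)-K\|_{L^{\gamma'}(\mathbb R^N)}=CM|h|^{1-N/\gamma}.
\]
Now apply Theorem~\ref{thm:L} with the exponent $\min\{\alpha,1-N/\gamma\}$, and then the Arzel\`a--Ascoli theorem.
\end{proof}

\end{document}
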